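\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\ii{\mathrm{i}}
\def\Cset{\mathbb{C}}
\def\calI{\mathcal I}
\def\calS{\mathcal S}
\let\epsilon=\varepsilon
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand\Im{\mathop\mathrm{Im}\nolimits}
\renewcommand\Re{\mathop\mathrm{Re}\nolimits}

\title[Sharp zero-free regions for the independence polynomial]{Sharp zero-free regions for the independence polynomial of graphs excluding a subdivided claw}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass{05C31, 05C69, 05C75, 82B20}

\begin{abstract}
Jerrum and Patel proved that, for a subdivided claw $H$, the independence polynomials of $H$-free graphs of maximum degree $\Delta$ share a zero-free neighbourhood of $[0,\infty)$. They asked whether it can be taken to be a sector. We show that there are no zeros with $|\arg\lambda|<c(1+|\lambda|)^{-\gamma}$, where the exponent $\gamma$ is independent of $H$ and of order~$\Delta$. The previous exponent was of order $\Delta^{2t}$ for a claw with arms of length~$t$. The result extends to every $H$ whose components are paths and subdivided claws.

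We identify $\gamma$ exactly in terms of a Menger-type extremal problem. For every $\Delta\geq3$ and every claw with long enough arms, we construct zeros showing that the angle is optimal up to the constant~$c$. In particular, the answer to the question is negative.
\end{abstract}

\maketitle

\section{Introduction}

In the hard-core model on a graph $G$, a configuration is an independent set, and each of its vertices carries a weight $\lambda$, the \emph{fugacity}. Writing $\calI(G)$ for the family of independent sets, the partition function of the model is the \emph{independence polynomial}
\[
Z_{G,\lambda}=\sum_{I\in\calI(G)}\lambda^{|I|}.
\]
Phase transitions on a class of graphs can occur only where the complex zeros of these polynomials accumulate on the positive real axis. This paper is about how close to that axis the zeros can come when an induced subgraph is forbidden.

Heilmann and Lieb~\cite{HL} proved that all zeros are real and negative for line graphs, and Chudnovsky and Seymour~\cite{CS} proved the same for claw-free graphs. Let $S_{i,j,k}$ be the \emph{subdivided claw} formed by three paths, of lengths $i$, $j$ and $k$, with a common end. A graph is \emph{$H$-free} if it has no induced copy of~$H$. Our starting point is the following.

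\begin{theorem}[Jerrum--Patel~\cite{JP}]\label{thm:JP}
For all $t\geq1$ and $\Delta\geq3$, some open neighbourhood of $[0,\infty)$ in $\Cset$ contains no zero of $Z_{G,\lambda}$ for any $S_{t,t,t}$-free graph $G$ of maximum degree at most~$\Delta$.
\end{theorem}

To measure the size of such a neighbourhood, put
\[
F(\gamma,c)=\big\{\lambda\in\Cset:\ |\lambda|<c\ \text{ or }\ |\arg\lambda|<c(1+|\lambda|)^{-\gamma}\big\}.
\]
The region obtained in~\cite{JP} narrows at infinity like $F(\gamma,c)$ with
\[
\gamma=1+\Delta\frac{(\Delta-1)^{2t}-1}{\Delta-2}>(\Delta-1)^{2t}.
\]
Jerrum and Patel ask whether one can take a sector, that is, $\gamma=0$.

We find the best exponent that is valid for all $t$. Say that two paths \emph{touch} if they share a vertex or are joined by an edge. A \emph{$\Delta$-bottleneck} is a bipartite graph of maximum degree at most~$\Delta$, together with disjoint sets $X,Y$ of vertices of degree less than~$\Delta$, in which any two $X$--$Y$ paths touch. Let $m(\Delta)$ be the largest number of vertex-disjoint $X$--$Y$ paths in a $\Delta$-bottleneck. We shall see (Lemmas~\ref{lem:mlower} and~\ref{lem:menger}) that
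\begin{equation}\label{eq:m}
2\Delta-3\leq m(\Delta)\leq K\Delta
\end{equation}
for an absolute constant~$K$. Let $\calS$ be the set of graphs in which every component is a path or a subdivided claw.

\begin{theorem}\label{thm:main}
Let $\Delta\geq3$ and $\gamma=\frac12(m(\Delta)-1)$.
\begin{itemize}
\item[(i)] For every $H\in\calS$ there is $c>0$ such that $Z_{G,\lambda}\neq0$ whenever $G$ is an $H$-free graph of maximum degree at most $\Delta$ and $\lambda\in F(\gamma,c)$.
\item[(ii)] For every $t\geq t_0(\Delta)$ there are bipartite $S_{t,t,t}$-free graphs $G_k$ of maximum degree at most~$\Delta$, and zeros $\lambda_k$ of their independence polynomials, such that
\[
|\lambda_k|=\Theta(2^k)\qquad\text{and}\qquad|\arg\lambda_k|=O(|\lambda_k|^{-\gamma})\qquad\text{as }k\to\infty.
\]
\end{itemize}
\end{theorem}

So, for long claws, the largest zero-free angle on each large dyadic scale is determined up to a constant factor. By~\eqref{eq:m} we have $\gamma\geq\Delta-2$. Hence Theorem~\ref{thm:JP} cannot be strengthened to a sector for any $\Delta\geq3$. For $\Delta\geq4$ it cannot even be strengthened to a strip of constant width, since $\Im\lambda_k\to0$.

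The range of $H$ in (i) is also the largest possible. If $H\notin\calS$, then binary trees whose edges have all been subdivided a large fixed even number of times are $H$-free, and the zeros of such trees accumulate at a positive real number~\cite[Section~6]{JP}.

Short claws can have a smaller exponent. The next result shows that the exponent is nevertheless of order $\Delta$ as soon as $H$ contains $S_{1,2,2}$, and that a sector exists for the remaining subdivided claws. Let $\gamma(H,\Delta)$ be the infimum of those $\gamma\geq0$ for which some $F(\gamma,c)$ is zero-free for all $H$-free graphs of maximum degree at most~$\Delta$.

\begin{theorem}\label{thm:short}
Let $\Delta\geq3$ and $t\geq1$.
\begin{itemize}
\item[(i)] $\gamma(S_{t,t,t},\Delta)<\frac12(t+1)(\Delta-1)$.
\item[(ii)] If $H\in\calS$ contains an induced $S_{1,2,2}$, then $\gamma(H,\Delta)\geq\frac12\lfloor\frac{\Delta-3}2\rfloor$.
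\item[(iii)] If $\Delta$ is odd, then $\gamma(S_{1,2,2},\Delta)=\frac{\Delta-3}4$.
\item[(iv)] The $S_{1,1,t}$-free graphs of maximum degree at most $\Delta$ have a zero-free sector.
\end{itemize}
\end{theorem}

The zero-free regions are established in Section~\ref{sec:zerofree}. We expand a product of two partition functions as a sum over connected induced bipartite subgraphs. The argument of a term is $\arg\lambda$ times the difference between the sizes of its two sides. A subgraph in which this difference is large is long and thin, and it can be cut short cheaply wherever the difference changes. Comparing it with its truncations shows that such terms carry little weight. The matching examples are in Section~\ref{sec:examples}, and the upper bound in~\eqref{eq:m} is proved in the Appendix.

\subsubsection*{{\bf Related results}}
Bencs~\cite{BencsPhD} proved the case $t=2$ of Theorem~\ref{thm:short}(iv), with an explicit angle. Expansions over connected induced bipartite subgraphs come from his Christoffel--Darboux identities~\cite{BencsCD}, which extend identities of Heilmann and Lieb; Lemma~\ref{lem:identity} is a variant of these. The observation that such subgraphs are thin when a subdivided claw is excluded is due to Jerrum~\cite{Jerrum}, and it also underlies~\cite{JP}.

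For arbitrary graphs of maximum degree at most~$\Delta$, the disc
\begin{equation}\label{eq:shearer}
|\lambda|<(\Delta-1)^{\Delta-1}/\Delta^\Delta
\end{equation}
is zero-free~\cite{Shearer,ScottSokal}, and so is a neighbourhood of the positive reals below the uniqueness threshold~\cite{PR}. Hlushchanka and Peters~\cite{HP} recently obtained zero-free neighbourhoods of the whole half-line for certain recursively defined sequences of graphs.

That $m(\Delta)$ is finite follows from the induced Menger theorems of Gartland, Korhonen and Lokshtanov~\cite{GKL} and of Hendrey, Norin, Steiner and Turcotte~\cite{HNST}. A polynomial bound follows from the coarse Menger theorem for two paths~\cite{AHJKW,GP,NSS}. The Appendix adapts the method of~\cite{AHJKW,NSS}.

\section{Notation}

Let $G=(V,E)$ be a finite simple graph. We identify a set of vertices with the subgraph it induces. For $U\subseteq V$, let $\partial U$ be the set of vertices outside $U$ with a neighbour in~$U$, and put $N[U]=U\cup\partial U$ and $\partial_CU=C\cap\partial U$. Two sets \emph{touch} if they meet or are joined by an edge, and are \emph{anticomplete} otherwise. We abbreviate $Z_{G[U],\lambda}$ to $Z(U)$, and write $[w]=\{1,\dots,w\}$.

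\section{Zero-free regions}\label{sec:zerofree}

Fix $t\geq1$. A \emph{leg} of a non-empty connected set $W$ is an induced path $u_0\dots u_t$, disjoint from~$W$, in which $u_0$ has a neighbour in $W$ and no other vertex does.

\begin{lemma}\label{lem:legs}
If $W$ has three pairwise anticomplete legs, and their union with $W$ is triangle-free, then this union contains an induced $S_{t,t,t}$.
\end{lemma}

\begin{proof}
Join the first vertices of two of the legs by a shortest path through~$W$. With the two legs, this gives an induced path~$P$. Let $u_0$ be the first vertex of the third leg, and take a shortest path in $W\cup\{u_0\}$ from $u_0$ to a vertex $z$ with a neighbour on~$P$. Every neighbour of $z$ on $P$ is at least $t$ steps from both ends of~$P$. If there is only one such neighbour, it is the centre of an induced $S_{t,t,t}$. Otherwise the first and last of them are non-adjacent, as there is no triangle, and $z$ is such a centre.
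\end{proof}

Let $\Gamma$ be a connected induced bipartite subgraph with a distinguished vertex~$o$. Its \emph{layer} $\Gamma_i$ consists of the vertices at distance $i$ from $o$ in~$\Gamma$, and notation such as $\Gamma_{\leq i}$ denotes a union of layers. Call $\Gamma$ a \emph{tube} if, for each~$i$, any two $\Gamma_i$--$\Gamma_{i+t}$ paths in $\Gamma$ touch. By following shortest paths towards~$o$, we see that in a tube
\begin{equation}\label{eq:tube}
\text{any two vertices of $\Gamma_i$ are joined by a path of length at most $2t+1$ in $\Gamma_{\geq i-t}$.}
\end{equation}
Say that $G$ is \emph{$(w,\ell)$-narrow} if, for every tube $\Gamma$ in $G$ and every $i\geq0$, some set of at most $w$ vertices in layers $i+1,\dots,i+\ell-1$ meets all $\Gamma_i$--$\Gamma_{i+\ell}$ paths in~$\Gamma$.

\begin{lemma}\label{lem:narrow}
Let $G$ have maximum degree at most~$\Delta$.
\begin{itemize}
\item[(i)] $G$ is $(w,t+2)$-narrow for $w=\min\{m(\Delta),(t+1)(\Delta-1)\}$.
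\item[(ii)] If $t=2$ and $G$ is $S_{1,2,2}$-free, then $G$ is $(\lfloor\Delta/2\rfloor,10t)$-narrow.
\item[(iii)] If $G$ is $S_{1,1,t}$-free, then $G$ is $(1,10t)$-narrow.
\end{itemize}
\end{lemma}

\begin{proof}
Take a tube $\Gamma$ and an index~$i$. We may assume $\Gamma_{i+\ell}\neq\emptyset$ for the relevant~$\ell$.

For (i), let $B=\Gamma_{i+1}\cup\dots\cup\Gamma_{i+t+1}$ and $X=\Gamma_{i+1}$, and let $Y$ be the set of vertices of $\Gamma_{i+t+1}$ with a neighbour in the next layer. This is a $\Delta$-bottleneck, so by Menger's theorem at most $m(\Delta)$ vertices separate $X$ from $Y$ in~$B$. Also, $B$ has an $X$--$Y$ path with $t+1$ vertices. Its closed neighbourhood in $B$ meets every $X$--$Y$ path and has at most $(t+1)(\Delta-1)$ vertices.

For (ii) and (iii), let $P=p_0\dots p_{i+10t}$ be a path with $p_k\in\Gamma_k$ for all~$k$, and put $j=i+5t$. Suppose $u\in(\Gamma_{j-1}\cup\Gamma_{j+1})\setminus P$. On a shortest path in $\Gamma$ from $u$ to~$P$, let $u'$ be the last vertex outside~$P$. By~\eqref{eq:tube}, $u'\in\Gamma_k$ with $|k-j|\leq2t+1$. The neighbours of $u'$ on $P$ are among $p_{k-1}$ and $p_{k+1}$, and the first of them is the centre of an induced $S_{1,1,t}$. So in (iii) there is no such~$u$, and $|\Gamma_{j-1}|=1$.

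In (ii), $u'$ is adjacent to both $p_{k-1}$ and $p_{k+1}$, since a sole neighbour would be the centre of an induced $S_{1,2,2}$. Moreover $u'=u$, since otherwise $u'$, its predecessor, and $p_{k\pm1},p_{k\pm2}$ would induce $S_{1,2,2}$. Thus $p_j$ is adjacent to all of $\Gamma_{j-1}\cup\Gamma_{j+1}$, and one of these two layers has size at most $\lfloor\Delta/2\rfloor$.
\end{proof}

All our zero-free regions come from the following statement.

\begin{theorem}\label{thm:narrow}
Given positive integers $\Delta\geq3$, $t$, $p$, $w$ and~$\ell$, there is $c>0$ with the following property. Let $G$ be a $(w,\ell)$-narrow graph of maximum degree at most~$\Delta$, and suppose that $G-Q$ is $S_{t,t,t}$-free for some set $Q$ of at most $p$ vertices. Then $Z_{G,\lambda}\neq0$ for all $\lambda\in F(\frac{w-1}2,c)$.
\end{theorem}

Until this theorem is proved, $G$ and $Q$ are as in its statement, and implied constants depend only on $\Delta,t,p,w,\ell$. Note that the hypotheses pass to induced subgraphs.

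Fix a vertex~$v$. A \emph{cluster} is a set $C\ni v$ that induces a connected bipartite graph. Its vertices on the same side as $v$ are \emph{positive}, and the others \emph{negative}; signs agree when one cluster contains another. For $W\subseteq C$, write $W^+$ and $W^-$ for the positive and negative parts of~$W$, and call $b(W)=|W^+|-|W^-|$ its \emph{imbalance}. A \emph{tip} of $C$ is the last vertex of a leg of $C$ whose union with $C$ is bipartite.

\begin{lemma}\label{lem:tips}
Every cluster has $O(1)$ tips.
\end{lemma}

\begin{proof}
If $C$ has sufficiently many tips, the degree bound lets us choose $2\Delta p+3$ of them at distance more than $2t+1$ from each other and more than $t+1$ from~$Q$. Their legs are anticomplete to each other and to~$Q$. As $C\setminus Q$ has at most $\Delta p+1$ components, three of them are legs of the same component. A triangle in their union with that component could meet only one leg, so there is none. By Lemma~\ref{lem:legs}, this contradicts the choice of~$Q$.
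\end{proof}

We next describe partially explored clusters. A \emph{stub} is either the pair $(\emptyset,\{v\})$, or a pair $(D,S)$ such that $D$ and $D\cup S$ are clusters, $S\subseteq\partial D$ and $|S|\leq2w$. A cluster $C$ \emph{extends} $(D,S)$ if $D\cup S\subseteq C$ and $\partial_CD\subseteq S$.

Let $(D_0,S_0)$ be a stub, let $q\in\{1,2\}$, and let $r$ be a constant supplied by the next lemma. A \emph{certificate of order $q$} over $(D_0,S_0)$ consists of a stub $(D,S)$ and two clusters $C_1\subseteq D\cup S^+$ and $C_2\subseteq D\cup S^-$ such that, with $T=D\cup S$,
\begin{itemize}
\item[(C1)] $D$, $C_1$ and $C_2$ extend $(D_0,S_0)$;
\item[(C2)] $\partial_TC_1\subseteq T^-$ and $\partial_TC_2\subseteq T^+$;
\item[(C3)] $b(C_1)-b(C_2)\leq q(w-1)$;
\item[(C4)] each vertex of $T\setminus(D\cap C_1\cap C_2)$ is within distance $r$ of a tip of~$C_1$, and within distance $r$ of a tip of~$C_2$.
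\end{itemize}
Later we charge the total weight of the extensions of $(D,S)$ to the two truncations $C_1$ and~$C_2$. Condition (C3) controls the size of this charge, and (C4) controls how often a cluster is charged. First we show that a large imbalance produces many certificates.

\begin{lemma}\label{lem:certificates}
For a suitable $r=O(1)$ the following holds. Let $C$ extend the stub $(D_0,S_0)$, and put $T_0=D_0\cup S_0$. Let $n_q(C)$ be the number of certificates of order $q$ over $(D_0,S_0)$ whose stub is extended by~$C$. Then
\[
|b(C\setminus T_0)|=O\Big(1+n_1(C)+\sqrt{n_2(C)}\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $\beta=|b(C\setminus T_0)|$ exceeds any given constant; in particular $S_0\neq\emptyset$. In this proof distances are measured in~$C$.

\emph{Step 1: finding a tube.} Let $A_0=S_0\cup(Q\cap C)$. Delete from $C$ the set $D_0$ and the $O(1)$ vertices within distance $t+2$ of~$A_0$. As $\partial_CD_0\subseteq S_0$, this leaves $O(1)$ components, so one of them, $\Gamma'$, has $|b(\Gamma')|=\Omega(\beta)$. In the component of $C\setminus\Gamma'$ containing~$T_0$, choose a vertex $o$ with a neighbour in~$\Gamma'$. Let $\Gamma=\Gamma'\cup\{o\}$, layered from~$o$.

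The distance from $o$ to $A_0$ is exactly $t+2$. Hence the interior of a shortest path from $o$ to $A_0$ avoids~$Q$, is anticomplete to~$\Gamma'$, and is a leg of $\Gamma_{<i}$ for every $i\geq1$. Any $\Gamma_i$--$\Gamma_{i+t}$ path also contains the vertices of a leg of $\Gamma_{<i}$: start at its last vertex in~$\Gamma_i$, and pass to an induced path. Since $\Gamma$ avoids~$Q$, Lemma~\ref{lem:legs} shows that $\Gamma$ is a tube. By~\eqref{eq:tube}, its layers have size $O(1)$.

\emph{Step 2: cutting the tube.} Let $A$ be the set of vertices of $\Gamma$ with a neighbour in $C\setminus\Gamma$, so that $o\in A$ and $|A|=O(1)$. Put $h=\ell+t$ and $\beta_j=b(\Gamma_{\leq jh})$. The sequence $\beta_j$ has bounded increments. Call $j$ \emph{clear} if layers $(j-2)h,\dots,(j+2)h$ are all non-empty and miss~$A$. All but $O(1)$ of the indices $j$ with $\Gamma_{jh}\neq\emptyset$ are clear. So there is an interval of clear indices across which $\beta_j$ changes by $\Omega(\beta)$. Choose subintervals $J$ and $J'$ of it, with $\max J+4\leq\min J'$, across each of which $\beta_j$ changes by $\Omega(\beta)$. Call a vertex of $A$ \emph{early} or \emph{late} according as its layer precedes or follows those of the clear interval.

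For $j\in J\cup J'$, take a set $\Sigma_j$ of at most $w$ vertices, strictly between layers $jh$ and $jh+\ell$, that separates these layers in~$\Gamma$. Let $L_j$ be the component of $\Gamma\setminus\Sigma_j$ containing~$o$. Let $R_j$ be the component containing $\Gamma_{(j+1)h}$, which is well defined by~\eqref{eq:tube}. Then
\begin{equation}\label{eq:nested}
\Gamma_{\leq jh}\subseteq L_j,\quad L_j\cup\Sigma_j\subseteq\Gamma_{<jh+\ell},\qquad
\Gamma_{\geq(j+1)h}\subseteq R_j,\quad R_j\cup\Sigma_j\subseteq\Gamma_{>jh}.
\end{equation}
Put $\phi(W)=b(W)+\frac12b(\partial_\Gamma W)$. We have $\phi(L_j)=\beta_j+O(1)$ and $\phi(R_j)=b(\Gamma)-\beta_j+O(1)$. Hence there are $\Omega(\beta)$ indices $j$ with $j,j+1\in J$ and $\phi(L_j)\neq\phi(L_{j+1})$, and $\Omega(\beta)$ indices $k$ with $k-1,k\in J'$ and $\phi(R_k)\neq\phi(R_{k-1})$. Call these indices \emph{useful}.

For useful~$j$, write $\{L_j,L_{j+1}\}=\{W_1,W_2\}$ with $\phi(W_1)<\phi(W_2)$, and set
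\[
L_j^{(1)}=W_1\cup(\partial_\Gamma W_1)^+,\qquad L_j^{(2)}=W_2\cup(\partial_\Gamma W_2)^-.
\]
Then
\begin{equation}\label{eq:gain}
b(L_j^{(1)})-b(L_j^{(2)})=\phi(W_1)-\phi(W_2)+\tfrac12\big(|\partial_\Gamma W_1|+|\partial_\Gamma W_2|\big)\leq w-1,
\end{equation}
because the left side is an integer and the middle is less than~$w$. For useful~$k$, define $R_k^{(1)}$ and $R_k^{(2)}$ in the same way from $\{R_k,R_{k-1}\}$. They satisfy the same inequality.

\emph{Step 3: forming certificates.} Suppose first that no component of $C\setminus\Gamma$ has both an early and a late neighbour. Let $U$ be the union of the components with an early neighbour. For each useful~$j$, put
\[
D=U\cup L_{j+1},\qquad S=\partial_\Gamma L_{j+1},\qquad C_i=U\cup L_j^{(i)}\quad(i=1,2).
\]
If instead some component has both kinds of neighbour, let $U=C\setminus\Gamma$. For each useful $j$ and each useful~$k$, put
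\[
D=U\cup L_{j+1}\cup R_{k-1},\qquad S=\partial_\Gamma L_{j+1}\cup\partial_\Gamma R_{k-1},\qquad C_i=U\cup L_j^{(i)}\cup R_k^{(i)}.
\]
Different indices give different sets~$D$. It therefore suffices to check that these are certificates, of order $1$ in the first case and of order $2$ in the second.

In both cases $D$, $C_1$ and $C_2$ are connected and $\partial_CD=S$. The inclusions $C_1\subseteq D\cup S^+$ and $C_2\subseteq D\cup S^-$ follow from~\eqref{eq:nested}. The choice of $o$ gives $T_0\subseteq U$, and hence (C1). The set $C_1$ is obtained from a subset of $C$ by adding all positive vertices of its boundary in~$C$, so $\partial_CC_1\subseteq C^-$. Likewise $\partial_CC_2\subseteq C^+$, which gives (C2). Condition (C3) follows from~\eqref{eq:gain}.

For (C4), choose a vertex $z$ in layer $(j+2)h$ and, in the second case, another in layer $(k-2)h$. By \eqref{eq:tube} and~\eqref{eq:nested}, each vertex of $T\setminus(D\cap C_1\cap C_2)$ is within distance $O(1)$ of a chosen vertex. The layers within $t$ of the layer of $z$ miss both $C_i$ and~$A$, so the distance from $z$ to $C_i$ is at least $t+1$. It is also $O(1)$. A shortest path from $C_i$ to $z$ thus contains a tip of $C_i$ within distance $O(1)$ of~$z$. The same applies to the other chosen vertex.
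\end{proof}

We now turn to the partition function. Write $\lambda=xe^{\ii\theta}$ with $x>0$, and give each cluster the non-negative weight
\[
\mu(C)=x^{|C|}\,|Z(V\setminus N[C])|^2.
\]
For a stub $(D,S)$ with $T=D\cup S$, let $\mu(D,S)$ be the total weight of the clusters extending it, and put
\[
U_\pm=V\setminus\big(N[D\cup S^\pm]\cup S\big),\qquad \Phi(D,S)=x^{|T|}Z(U_+)\overline{Z(U_-)}.
\]

\begin{lemma}\label{lem:identity}
$\Phi(D,S)=\sum_C\mu(C)\,e^{\ii\theta b(C\setminus T)}$, where $C$ runs over the clusters extending $(D,S)$.
\end{lemma}

\begin{proof}
The quantity $e^{\ii\theta b(T)}\Phi(D,S)$ is the sum of $\lambda^{|I|}\bar\lambda^{|J|}$ over the pairs of independent sets with $T^+\subseteq I\subseteq T^+\cup U_+$ and $T^-\subseteq J\subseteq T^-\cup U_-$. Given such a pair, let $C$ be the component of $I\cup J$ containing~$v$. Vertices of $I\cap J$ are isolated in $I\cup J$, and $v\in I\setminus J$. So $C$ is a cluster with $I\cap N[C]=C^+$ and $J\cap N[C]=C^-$, and it extends $(D,S)$. Conversely, the pairs giving a particular extension $C$ are obtained by adding to $C^+$ and $C^-$ two arbitrary independent subsets of $V\setminus N[C]$. Together they contribute $\mu(C)e^{\ii\theta b(C)}$.
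\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:narrow}]
By~\eqref{eq:shearer}, we may assume that $x=\Omega(1)$ and $|\theta|\leq c/y$, where $y=x^{(w-1)/2}$. We prove by induction on $|V|$ that, for every $v\in V$,
\begin{equation}\label{eq:induction}
|Z(V)|\geq\max\big\{|Z(V\setminus\{v\})|,\ x|Z(V\setminus N[v])|\big\}.
\end{equation}
This implies $|Z(V)|\geq Z(\emptyset)=1$. Repeated use of the induction hypothesis gives
\begin{equation}\label{eq:monotone}
x^{|I|}|Z(U')|\leq|Z(U)|\qquad\text{whenever }U\subsetneq V,\ I\in\calI(U),\ U'\subseteq U\setminus N[I].
\end{equation}

Fix~$v$. We claim that every stub satisfies
\begin{equation}\label{eq:claim}
\Re\Phi(D_0,S_0)\geq\tfrac12\mu(D_0,S_0),
\end{equation}
and we prove this by downward induction on $|D_0|$. If $S_0=\emptyset$, the only extension is $D_0$ and Lemma~\ref{lem:identity} gives the claim. Otherwise, consider a certificate $(D,S,C_1,C_2)$ of order $q$ over $(D_0,S_0)$. By (C1) we have $|D|>|D_0|$, so $\mu(D,S)\leq2|\Phi(D,S)|$.

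By (C2), the independent set $I=T^+\setminus C_1$ lies in $V\setminus N[C_1]$. Since $C_1\cup I\subseteq D\cup S^+$, the set $U_+$ avoids $N[C_1\cup I]$. Thus~\eqref{eq:monotone} yields
\[
x^{|T^+|}|Z(U_+)|\leq x^{|C_1^+|}|Z(V\setminus N[C_1])|=x^{b(C_1)/2}\sqrt{\mu(C_1)}.
\]
In the same way $x^{|T^-|}|Z(U_-)|\leq x^{-b(C_2)/2}\sqrt{\mu(C_2)}$. By (C4) and Lemma~\ref{lem:tips}, $C_1$ and $C_2$ differ in $O(1)$ vertices. Using this, (C3) and $x=\Omega(1)$, we obtain
\begin{equation}\label{eq:charge}
\mu(D,S)\leq2x^{(b(C_1)-b(C_2))/2}\sqrt{\mu(C_1)\mu(C_2)}=O(y^q)\big(\mu(C_1)+\mu(C_2)\big).
\end{equation}

Once either $C_1$ or $C_2$ is given, the sets $D,T,C_1,C_2$ all agree with it outside a known set of $O(1)$ vertices, again by (C4) and Lemma~\ref{lem:tips}. So each cluster occurs as $C_1$ or $C_2$ in $O(1)$ certificates. Summing~\eqref{eq:charge} over the certificates of order~$q$, and using (C1), gives
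\[
\sum_C\mu(C)\,n_q(C)=O(y^q)\,\mu(D_0,S_0),
\]
where $C$ runs over the extensions of $(D_0,S_0)$. By Lemma~\ref{lem:certificates} and the Cauchy--Schwarz inequality,
\[
\sum_C\mu(C)\,|b(C\setminus T_0)|=O(y)\,\mu(D_0,S_0).
\]
As $\cos u\geq1-|u|$, Lemma~\ref{lem:identity} now shows that $\Re\Phi(D_0,S_0)\geq(1-O(c))\mu(D_0,S_0)$. The implied constant depends neither on $c$ nor on the stage of either induction. So~\eqref{eq:claim} holds if $c$ is small enough.

Finally, apply~\eqref{eq:claim} to the stub $(\emptyset,\{v\})$. Since $|\Phi|\leq\mu$ by Lemma~\ref{lem:identity}, and we may assume $|\theta|\leq\frac12$,
\[
\Re\Big(\lambda Z(V\setminus N[v])\,\overline{Z(V\setminus\{v\})}\Big)=\Re\big(e^{\ii\theta}\Phi(\emptyset,\{v\})\big)\geq0.
\]
Together with $Z(V)=Z(V\setminus\{v\})+\lambda Z(V\setminus N[v])$, this proves~\eqref{eq:induction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and of the zero-free regions in Theorem~\ref{thm:short}]
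Choose $s$ and $t$ so that $H$ is an induced subgraph of the disjoint union of $s$ copies of $S_{t,t,t}$. In an $H$-free graph~$G$, a maximal family of pairwise anticomplete induced copies of $S_{t,t,t}$ has fewer than $s$ members. Let $Q$ be the closed neighbourhood of their union. Then $|Q|\leq s(3t+1)(\Delta+1)$ and $G-Q$ is $S_{t,t,t}$-free. Now apply Theorem~\ref{thm:narrow} with the appropriate value of $w$ from Lemma~\ref{lem:narrow}.
\end{proof}

\section{Examples}\label{sec:examples}

Our examples are long cyclic graphs with two competing phases. In each period, one phase gains a factor of about~$\lambda$ and the other gains a factor of about~$2^k$. They balance when $|\lambda|$ is of order $2^k$, and because it is costly to switch between them, a very small argument makes them cancel. The general principle that zeros arise from competing eigenvalues of a transfer matrix is classical; see~\cite{BKW}.

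\subsection{Necklaces}

Let $w\geq2$. A \emph{block} is a bipartite graph $B$, with sides $B^+$ and $B^-$, whose vertex set is partitioned into $w$ paths, called \emph{lanes}, that need not be induced. Each lane starts in $B^+$ and ends in~$B^-$. We require that, for all distinct $i,j\in[w]$, some edge joins a vertex of $B^+$ in lane $i$ to a vertex of $B^-$ in lane~$j$. Fix vertices $u^+\in B^+$ and $u^-\in B^-$ that are not ends of lanes.

Arrange $n(k+1)$ copies of $B$ in a cycle. Call every $(k+1)$th copy \emph{special} and the others \emph{ordinary}. We complete the graph in one of two ways.
\begin{itemize}
\item In a \emph{pendant necklace}, the last vertex of each lane is joined to the first vertex of the same lane in the next copy. A path with two new vertices is hung from $u^+$ in each ordinary copy, and one new leaf is hung from $u^-$ in each special copy.
\item In a \emph{twin necklace}, the last vertex of each lane is joined to the first vertices of all lanes in the next copy. The vertex $u^-$ receives an adjacent twin in each ordinary copy, and $u^+$ receives a non-adjacent twin in each special copy.
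\end{itemize}

\begin{lemma}\label{lem:necklace}
Fix a block and one of the two kinds of necklace. For every large $k$ there is an $n$ such that the independence polynomial of the necklace has a zero $\lambda_k$ with $|\lambda_k|=\Theta(2^k)$ and $|\arg\lambda_k|=O(|\lambda_k|^{-(w-1)/2})$.
\end{lemma}

\begin{proof}
Here implied constants depend only on the block.

\emph{Step 1: transfer matrices.} Sum over the states of the added vertices, and remove a common factor that is non-zero for large~$|\lambda|$. An independent set $I$ of $B$ then has weight $\lambda^{|I|}f(I)$ in an ordinary copy and $\lambda^{|I|}f'(I)$ in a special copy, where $f$ and $f'$ equal $1$ except as follows:
\[
\begin{array}{lll}
\text{pendant:}& f(I)=\frac{1+\lambda}{1+2\lambda}\ \text{ if }u^+\in I,& f'(I)=\frac1{1+\lambda}\ \text{ if }u^-\in I;\\[4pt]
\text{twin:}& f(I)=\frac12\ \text{ if }u^-\notin I,& f'(I)=\frac1{2+\lambda}\ \text{ if }u^+\notin I.
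\end{array}
\]
In both cases $f(B^-)=f'(B^+)=1$, while $f(B^+)\to\frac12$ and $f'(B^-)\sim1/\lambda$ as $\lambda\to\infty$.

The \emph{state} of $I$ is the set $s\subseteq[w]$ of lanes whose first vertex is not in~$I$. Let $M(s,s')$ be the sum of $\lambda^{|I|-|B|/2}f(I)$ over those $I$ of state $s$ that have no edge to the first vertices occupied by state $s'$ in the next copy. Define $M'$ likewise using~$f'$. We seek a zero of $\Tr\big((M^kM')^n\big)$.

An independent set occupies at most half of each lane, so $M$ and $M'$ are analytic at $\lambda=\infty$. A lane in $s\setminus s'$ has both ends empty, and so is less than half occupied. Hence
\begin{equation}\label{eq:graded}
M(s,s'),\ M'(s,s')=O\big(|\lambda|^{-|s\setminus s'|}\big).
\end{equation}
In particular, both matrices are triangular at~$\infty$. If $s=s'$ and $|I|=|B|/2$, then $I$ agrees with $B^-$ on the lanes in $s$ and with $B^+$ on the others. The edges between lanes then force $s=\emptyset$ or $s=[w]$. So at $\infty$ the only non-zero diagonal entries are $M(\emptyset,\emptyset)=\frac12$ and $M([w],[w])=M'(\emptyset,\emptyset)=1$.

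\emph{Step 2: the two phases.} Near~$\infty$, the matrix $M$ has simple eigenvalues $\rho_+=\frac12+O(1/|\lambda|)$ and $\rho_-=1+O(1/|\lambda|)$, and its other eigenvalues tend to~$0$. Write the corresponding spectral projections as $\Pi_\pm=r_\pm l_\pm$, where the columns $r_\pm$ and rows $l_\pm$ are analytic at~$\infty$, are real for real~$\lambda$, and satisfy $l_\pm r_\pm=1$. By triangularity we can take $r_+(\infty)$ and $l_-(\infty)$ to be the unit vectors at $\emptyset$ and $[w]$ respectively. Put $a_{\sigma\tau}=l_\sigma M'r_\tau$. We claim that, for some $\kappa>0$,
\begin{equation}\label{eq:entries}
a_{++}=1+O(|\lambda|^{-1}),\qquad a_{--}=\kappa\lambda^{-1}+O(|\lambda|^{-2}),\qquad a_{-+}=O(|\lambda|^{-w}).
\end{equation}

Triangularity gives $a_{++}(\infty)=1$ and $a_{--}(\infty)=0$. For large positive~$\lambda$, the matrices $M'$ and $\Pi_-=\lim_j(M/\rho_-)^j$ have non-negative entries, so
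\[
a_{--}=\Tr(\Pi_-M')\geq\Pi_-([w],[w])\,f'(B^-)\sim1/\lambda.
\]
This proves the first two estimates. For the third, let $\Lambda=\diag(\lambda^{|s|})$. By~\eqref{eq:graded}, $\Lambda M\Lambda^{-1}$ and $\Lambda M'\Lambda^{-1}$ are analytic at~$\infty$. The former has the same characteristic polynomial as~$M$, so its spectral projections $\Lambda\Pi_\pm\Lambda^{-1}$ are analytic there too. Thus $\Lambda\Pi_-M'\Pi_+\Lambda^{-1}$ is bounded, and the $([w],\emptyset)$ entry of $\Pi_-M'\Pi_+$ is $O(|\lambda|^{-w})$. This entry is $r_-([w])\,a_{-+}\,l_+(\emptyset)=(1+o(1))a_{-+}$, which proves~\eqref{eq:entries}.

\emph{Step 3: locating a zero.} Put $x=\kappa2^k$ and $\epsilon=x^{-(w-1)/2}$, and let $\lambda=xe^{-\zeta}$ with $|\zeta|\leq1$. Complete $r_+,r_-$ to a basis, analytic at~$\infty$, using vectors in the kernel of $\Pi_++\Pi_-$. In this basis $M=\diag(\rho_+,\rho_-)\oplus R$ with $R(\infty)$ nilpotent. So $R^{2^w}=O(1/x)$, and $R^k=O(x^{-2w-1})$ for large~$k$. Put $\alpha=\rho_+^ka_{++}$, which has modulus $\Theta(1/x)$. In block form,
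\[
\frac{M^kM'}{\alpha}=\begin{pmatrix}1&O(1)&O(1)\\ O(\epsilon^2)&g&O(x)\\ O(x^{-2w})&O(x^{-2w})&O(x^{-2w})\end{pmatrix},
\qquad g=\frac{\rho_-^ka_{--}}{\rho_+^ka_{++}}=e^\zeta\big(1+O(k/x)\big).
\]
Rescaling the basis vectors by $1,\epsilon,x^{-w},\dots,x^{-w}$ turns this matrix into $\diag(1,g,0,\dots,0)+O(\epsilon)$.

As $k\to\infty$, the analytic function $\log g$ tends to $\zeta$ uniformly, and it is real for real~$\zeta$. It therefore has a real zero $\zeta_k=o(1)$, and its derivative tends to $1$ uniformly on $|\zeta|\leq\frac12$. Let $n=\lfloor\delta/\epsilon\rfloor$ for a small constant $\delta>0$, and put $\zeta=\zeta_k+z/n$ with $|z|\leq5$. Then $|g|=1+O(1/n)$ and $g^n=e^z+o(1)$, so
\[
\alpha^{-n}\Tr\big((M^kM')^n\big)=1+g^n+O(n\epsilon)=1+e^z+O(\delta)+o(1).
\]
On the circle $|z-\pi\ii|=1$ we have $|1+e^z|>\frac14$. For small $\delta$ and large~$k$, Rouch\'e's theorem gives a zero inside this circle. The corresponding $\lambda_k$ has $|\lambda_k|\sim x$ and $|\arg\lambda_k|\leq5/n=O(\epsilon)$.
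\end{proof}

\subsection{Necklaces of bottlenecks}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Take a $\Delta$-bottleneck with $w=m(\Delta)$ disjoint $X$--$Y$ paths, and delete all vertices outside these paths. Here $w\geq2$ by Lemma~\ref{lem:mlower} below. Prolong each path at both ends by many new vertices, so that all the paths start on one side of the bipartition and end on the other. Among the new interior vertices beyond~$Y$, choose $u^+$ and~$u^-$, and add a matching avoiding them that supplies the required edges between lanes. The result is a block. Its pendant necklaces are bipartite and have maximum degree at most~$\Delta$. Any two paths that pass right through the same copy of the block touch, since each crosses the bottleneck.

Let $t>5(|B|+2)$, and suppose that such a necklace has an induced $S_{t,t,t}$ with centre in copy~$j$. Removing the centre leaves three pairwise anticomplete arms. None of them fits inside copies $j-2,\dots,j+2$ and their pendant vertices, so each passes right through copy $j-2$ or copy $j+2$. Two of them pass through the same copy, a contradiction. So these necklaces are $S_{t,t,t}$-free, and Lemma~\ref{lem:necklace} applies.
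\end{proof}

\begin{lemma}\label{lem:mlower}
$m(\Delta)\geq2\Delta-3$ for every $\Delta\geq3$.
\end{lemma}

\begin{proof}
A single edge is a bottleneck with one path. Given a $\Delta$-bottleneck with $w\leq2\Delta-4$ disjoint $X$--$Y$ paths, we build one with $w+1$. Take two copies. Connect the end of the $i$th path in the first copy to the start of the $i$th path in the second by a new path of length $3$ or~$4$, respecting the bipartition. Add a further path $v_0v_1v_2v_3$. Join one interior vertex of each connecting path to $v_1$ or~$v_2$, again respecting the bipartition, and using each of $v_1,v_2$ at most $\Delta-2$ times. The new terminal sets are $v_0$ with the first copy of~$X$, and $v_3$ with the second copy of~$Y$.

Suppose that two paths between these sets are anticomplete. They cannot both cross the first copy, so one of them contains~$v_1$. Similarly one contains~$v_2$, and it must be the same one. The other then contains a whole connecting path, and hence a neighbour of $v_1$ or~$v_2$. This is a contradiction.
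\end{proof}

\subsection{Blow-ups of cycles}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:short}]
There is nothing to prove if $\Delta\leq4$. Otherwise let $w=\lfloor(\Delta-1)/2\rfloor\geq2$. Form a block from six independent sets of size~$w$, with all edges present between consecutive sets, and take $u^+$ in the third set and $u^-$ in the fourth. Its twin necklaces have maximum degree $2w+1\leq\Delta$, and each arises from a cycle by repeatedly adding twins. As $S_{1,2,2}$ has no pair of twins, adding a twin to an $S_{1,2,2}$-free graph keeps it $S_{1,2,2}$-free. Lemma~\ref{lem:necklace} now gives $\gamma(H,\Delta)\geq(w-1)/2$, which is (ii). For odd $\Delta$ this equals $(\Delta-3)/4$, completing (iii).
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thm:main} reduces the optimal exponent for long claws to the combinatorial quantity $m(\Delta)$, which we have determined only up to a constant factor. What is its exact value?

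For claws of intermediate length, and for $S_{1,2,2}$ with $\Delta$ even, we know that $\gamma(H,\Delta)$ is of order $\Delta$ but do not know it exactly. In every case that we have determined, it is an integer multiple of~$\frac12$. Is this so for all $H\in\calS$?

\section{Appendix}

Here we prove the upper bound in~\eqref{eq:m}. As in \cite{AHJKW,NSS}, the two anticomplete paths take turns in using a shortest path. The first lemma is a version of an interval lemma of Nguyen, Scott and Seymour~\cite{NSS}. A finite family of closed intervals in $[-\infty,\infty]$ is a \emph{$d$-cover} if every real interval of length $d$ lies in one of its members.

\begin{lemma}\label{lem:intervals}
Every $4d$-cover contains a $d$-cover $[a_1,b_1],\dots,[a_n,b_n]$ in which $a_1=-\infty$, $b_n=\infty$, all other ends are finite, and, with $b_0=-\infty$ and $a_{n+1}=\infty$,
\begin{equation}\label{eq:intervals}
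\max\{b_{k-1},a_{k+1}\}+d\leq\min\{b_k,a_{k+2}\}\qquad(1\leq k<n).
\end{equation}
\end{lemma}

\begin{proof}
Among the members with left end $-\infty$, select one that reaches furthest. While the current right end $b$ is finite, select a member containing $[b-3d,b+d]$. This gives a $3d$-cover whose right ends are at least $d$ apart. Now work leftwards in this subfamily, starting from its last member. While the current left end $a$ is finite, select a member with smallest left end among those whose right end is at least $a+d$. Its left end is at most $a-2d$.

Number the members selected in the second pass from left to right. For $1\leq k<n$ we have $a_{k+2}\geq a_{k+1}+2d$ and $b_{k-1}<a_{k+1}+d\leq b_k$, the strict inequality coming from the choice of the $k$th interval. In particular $b_{k-1}<b_k$, so $b_{k-1}+d\leq b_k$. These inequalities give~\eqref{eq:intervals}, and consecutive intervals overlap by at least~$d$.
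\end{proof}

We also use the Lov\'asz Local Lemma~\cite{EL}: if each of finitely many events has probability at most $1/(4d)$ and is mutually independent of all but at most $d\geq1$ of the others, then with positive probability none occurs.

\begin{lemma}\label{lem:menger}
There is an absolute constant $K$ such that every graph of maximum degree at most $\Delta$ with at least $K\Delta$ disjoint $X$--$Y$ paths has two anticomplete $X$--$Y$ paths.
\end{lemma}

\begin{proof}
Implied constants in this proof are absolute and independent of~$K$. Let $P$ be a shortest $X$--$Y$ path. The \emph{level} of a vertex is its distance from~$X$, and its \emph{height} is its distance from~$P$. A vertex is \emph{low} if its height is at most~$3$. For each low vertex fix a shortest path to~$P$, its \emph{stalk}. Extend each of the given disjoint paths by two formal low points, of level $-\infty$ before its start and level $\infty$ after its end, with empty stalks.

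An \emph{ear} is a segment of an extended path, from a low point to a later low point of greater level, whose interior avoids $N[P]$. Its \emph{span} is the interval between the levels of its ends, and its stalks are those of its ends. An ear with no low interior vertex is a \emph{jump}. An ear $e$ \emph{obstructs} an ear $f$ if a stalk of $e$ touches a low interior vertex of~$f$. Jumps cannot be obstructed.

\emph{Step 1: choosing ears.} Call the intervals $[128j,128(j+2)]$, for $j\in\mathbb Z$, \emph{windows}. A window is \emph{open} if it lies in the span of no jump. Only finitely many are open, since each extended path begins and ends with a jump. Let $\mathcal J$ be a minimal family of jumps such that each of the other windows lies in the span of a member. By minimality, no two members have the same first window or the same last window. So $O(1)$ members have an end whose level is within $4$ of any given window.

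Let $W$ be an open window. On each extended path, consider the segment that ends at the first low point of level at least $\max W$, and starts at the last earlier low point of level at most $\min W$. Its low interior vertices have levels in~$W$. Only $O(\Delta)$ vertices of $N[P]$ have levels in~$W$, so for large $K$ at least $K\Delta/2$ of these segments are ears. Choose one of them, $e_W$, uniformly at random, independently for each open~$W$.

The stalks of a given ear touch at most $8(\Delta+1)$ vertices, so it obstructs $e_W$ with probability $O(1/K)$. It can do so only if one of its ends has level within $4$ of~$W$. This leaves $O(1)$ members of~$\mathcal J$. It is possible for $e_{W'}$, with $W'\neq W$, only if there are $O(1)$ open windows between $W'$ and~$W$, because each part of the span of $e_{W'}$ outside $W'$ lies in the span of a jump. Thus each random choice is involved in $O(1)$ possible obstructions between these ears. For large~$K$, the Local Lemma avoids them all.

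We obtain a family of ears, none obstructing another, whose spans form a $128$-cover. Apply Lemma~\ref{lem:intervals} with $d=32$, and keep only the selected ears. By~\eqref{eq:intervals}, each stalk now touches at most one other stalk. Each selected ear also has non-empty interior. Otherwise its span would have length~$1$, or be $[-\infty,0]$, or be $[a,\infty]$ with $a\geq|E(P)|$. All three are excluded by~\eqref{eq:intervals}, since low vertices have levels in $[0,|E(P)|+3]$.

\emph{Step 2: merging ears.} The \emph{body} of an ear consists of its interior and the vertices of height at least $2$ on its stalks. It is connected. Partition the ears into \emph{groups} according to the components of the union of the bodies. Call a vertex of a body \emph{exposed} if it is adjacent to a stalk of an ear in another group. The stalk vertex in question must have height~$1$, so the exposed vertex has height~$2$.

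As there are no obstructions, an exposed vertex is not interior to an ear. It therefore lies on a stalk, of $e$ say. It does not touch the body of any other ear $f$ in the group of~$e$. Indeed, its neighbours are low, so it does not touch the interior of~$f$; and the only stalk that its own stalk touches belongs to another group. Deleting the exposed vertices thus leaves each body connected and preserves all contacts between bodies. What remains of the bodies of a group is its \emph{core}. The core is connected, contains the interiors of the ears of the group, and so touches their non-empty stalks. It is anticomplete to~$P$, and to the cores and stalks of all other groups.

\emph{Step 3: the two paths.} Give each group the convex hull of the spans of its ears. These intervals form a $32$-cover. Lemma~\ref{lem:intervals} with $d=8$ selects groups with intervals $[a_k,b_k]$ and cores~$C_k$, for $1\leq k\leq n$. Let $J_k$ consist of the stalk of the end of level $b_{k-1}$ in group $k-1$, the stalk of the end of level $a_{k+1}$ in group $k+1$, and the part of $P$ between them. When $k=1$ the former stalk is replaced by the first vertex of~$P$, and when $k=n$ the latter is replaced by the last vertex of~$P$.

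The levels in $J_k$ are within $3$ of the interval between $b_{k-1}$ and $a_{k+1}$. So the sets $J_k$ are pairwise anticomplete, by~\eqref{eq:intervals}. Also, $J_k$ touches $C_i$ exactly when $i=k\pm1$. Hence
\[
C_1\cup J_2\cup C_3\cup\cdots\qquad\text{and}\qquad J_1\cup C_2\cup J_3\cup\cdots
\]
are connected and anticomplete. Both $C_1$ and $J_1$ meet~$X$, and both $C_n$ and $J_n$ meet~$Y$, so each of the two sets contains an $X$--$Y$ path.
\end{proof}

\end{document}
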